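\documentclass{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\C}{\mathcal C}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The lens spaces obtained by a distance one surgery on $L(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ other than $5$, $6$ and $7$, we list all lens spaces that are obtained from $L(n,1)$ by a distance one surgery. There is no restriction on the order or the type of the resulting lens space, or on the knot. The same list gives the two-bridge links that are one band surgery away from the torus link $T(2,n)$. The proof combines $d$-invariants and lattice embeddings with the classification of tight contact structures on lens spaces.
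\end{abstract}

\maketitle

\section{Introduction}

A Dehn surgery has \emph{distance one} if its slope meets the meridian once. A basic question asks which pairs of lens spaces are related by such a surgery. Greene \cite{Gre13} answered it when one of the two is $S^3=L(1,1)$. For $L(n,1)$ with $n\ge2$, earlier work restricts the other lens space. Lidman, Moore and Vazquez \cite{LMV} found the spaces $L(s,1)$ that arise from $L(3,1)$. Wu and Yang \cite[Theorem 1.1]{WY} did the same for every $L(n,1)$, apart from four undecided pairs $(n,s)$. Wang \cite{Wang} applied their method to targets $L(s,2)$. In this paper the target is an arbitrary lens space.

We write $L(p,q)$ for $p/q$-surgery on the unknot, and homeomorphisms preserve orientation. Call $(a,k)$, with $a\ge1$ and $k\ge0$, a \emph{Berge--Gabai pair} if $a$-surgery on some knot of winding number $k$ in a standardly embedded solid torus gives a solid torus. These pairs are known \cite{Ber,Gab}. In Rasmussen's tabulation (\cite[Section 6.2]{Ras}, \cite[Sections 1.2 and 1.5]{Gre13}), they are $(1,0)$ and the pairs with $k\ge1$ for which $\pm a$ is congruent modulo $k^2$ to one of
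\begin{gather*}
ik+1\ \ (\gcd(i,k)\le2),\qquad (2k-\eps)d\ \ (d\mid k+\eps\text{ with odd quotient}),\\
(k-\eps)d\ \ (d\mid 2k+\eps),\qquad (k+\eps)d\ \ (d\mid k+\eps,\ d\text{ odd}).
\end{gather*}
Here and below $\eps=\pm1$.

\begin{definition}
A triple $(a,b,k)$ with $a\ge b\ge1$ coprime is \emph{admissible} if $b=1$ and $(a,k)$ is a Berge--Gabai pair, or if $b\ge2$ and one of the following holds:
\begin{itemize}
\item[(i)] $k=1$, $a-b$ or $a+b$;
\item[(ii)] $k=a+\eps$, and $b$ divides $a+2\eps$ or $2a+\eps$;
\item[(iii)] $2a=3b+\eps$ and $k=2b+\eps$;
\item[(iv)] $a=2rb+\eps$ and $k=rb+\eps$, with $r\ge3$ odd;
\item[(v)] $a=6b+\eps$ and $k=4b+\eps$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $n\ge2$ and $n\ne5,6,7$. A lens space of order $p\ge2$ is obtained by a distance one surgery on a knot in $L(n,1)$ if and only if it is homeomorphic to one of the following:
\begin{itemize}
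\item[(1)] $L(p,q)$, where $p=nab\pm k^2\ge ab$ and $aq\equiv b\pmod p$ for an admissible triple $(a,b,k)$;
\item[(2)] when $n=2$, the mirror image of a space in {\rm(1)};
\item[(3)] when $n=3$, $L(30j^2+15j+2,\,30j+7)$ with $|j|\ge2$;
\item[(4)] when $n=4$, $L(24j^2+16j+3,\,24j+7)$ with $|j|\ge2$;
\item[(5)] when $n=4$, $L(3h^2,\,3hd+1)$ with $h\ge2$ and $\gcd(h,d)=1$.
\end{itemize}
\end{theorem}

In particular, none of the pairs $(n,s)=(9,-5)$, $(9,-9)$, $(10,-10)$, $(14,-10)$ left open in \cite{WY} occurs. Indeed, $q\equiv-1$ in (1) forces $b=1$ and $a=p-1$, and then $k^2$ would be $31$, $63$, $80$ or $116$.

\begin{remark}
We do not settle $n=5,6,7$. For these $n$ we show that every space in (1) occurs, and that every surgery with negative framing gives a space in (1). However, (1) is incomplete for all three values. It misses the surgery from $L(5,1)$ to $-L(5,1)$ \cite{Zek}. It also misses the surgeries from $L(6,1)$ to $\pm L(23,7)$ and from $L(7,1)$ to $\pm L(19,7)$, which Dunfield, Hoffman and Licata \cite[Table 1]{DHL} found on asymmetric knots.
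\end{remark}

A band surgery on an unoriented link lifts to a distance one surgery on its double branched cover. Let $B(p,q)$ be the two-bridge link covered by $L(p,q)$, so that $T(2,n)=B(n,1)$. All the surgeries that we construct are lifts of band surgeries.

\begin{corollary}\label{band}
Let $n,p\ge2$ and $n\ne5,6,7$. Then $B(p,q)$ is obtained from $T(2,n)$ by a band surgery if and only if $L(p,q)$ is listed in Theorem \ref{main}.
\end{corollary}

Our obstruction starts from Greene's combination of Donaldson's theorem with $d$-invariants \cite{Gre13,Gre15}, and from the $L$-space surgery criterion of Rasmussen \cite{Ras} and Wu and Yang \cite{WY}. We avoid a long lattice analysis by using contact geometry. Call a $\Spc$ structure \emph{tight} if it is induced by a tight contact structure.

\begin{theorem}\label{tight}
Let $K$ be a knot with irreducible exterior in an $L$-space $Y$, and suppose that a positive surgery on $K$ is an $L$-space. Let $\mathcal E\subset\Spc(Y)$ be the set of structures in which $\widehat{HFK}(Y,K)$ attains its top Alexander grading. Then at least $\min\{2,|\mathcal E|\}$ elements of $\mathcal E$ are tight.
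\end{theorem}

For fibered knots this follows from work of Hedden and Plamenevskaya \cite{HP}. Our proof is close to an argument of Li and Wan \cite{LW} for non-fibered knots, and the use of two contact structures goes back to Ghiggini \cite{Ghi}. The surgeries in (1) form twist families in $n$. They should be compared with Berge's knots and their seiferters \cite{DMM} for $n=\pm1$, and with the knots of Baker, Buck and Lecuona \cite{BBL} for $n=0$.

\subsection*{Organization}
Sections \ref{lat} and \ref{HF} contain the preliminaries and the proof of Theorem \ref{tight}. Section \ref{obs} sets up the obstruction, and Section \ref{con} constructs the surgeries. Section \ref{org} divides the proof of Theorem \ref{main} into cases, which are treated in Sections \ref{neg} and \ref{pos}.

\section{Lattice preliminaries}\label{lat}

\subsection{Linear lattices}
A \emph{chain} is a sequence of \emph{vertices} $v_1,\dots,v_r$ with $v_i\cdot v_{i+1}=-1$ and $v_i\cdot v_j=0$ for $|i-j|>1$. Its weights are $a_i=|v_i|^2$. We write $[a_1,\dots,a_r]$ for the boundary of the corresponding plumbing. This is $L(P,Q)$, where $P$ is the determinant of the chain and $Q$ is the determinant after deleting one end vertex. Blowing up and down gives
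\begin{equation}\label{blow}
[\dots,\alpha+1,2^{\ell-1},\beta+1,\dots]\cong[\dots,\alpha,-\ell,\beta,\dots]\qquad(\ell\ge1),
\end{equation}
where an exponent denotes repetition and either side may be absent.

A \emph{linear lattice} $\Lambda$ has a basis that is a chain with all $a_i\ge2$. Let $c_i(v)$ be the coefficient of $v_i$ in $v$. Put $c_0=c_{r+1}=0$ and $\delta_j=c_j-c_{j+1}$ for $0\le j\le r$. Then
\begin{equation}\label{norm}
|v|^2=\sum_j\delta_j(v)^2+\sum_i(a_i-2)c_i(v)^2 .
\end{equation}
An \emph{interval} is a vector $\pm v_{ij}$, where $v_{ij}=v_{i+1}+\dots+v_j$. We regard it as an edge joining the points $i<j$ of $\{0,\dots,r\}$. Note that $v_{ij}\cdot v_{jl}=-1$ for $i<j<l$.

A nonzero vector is \emph{irreducible} if it is not a sum $y+y'$ of nonzero lattice vectors with $y\cdot y'\ge0$. The irreducible vectors of $\Lambda$ are the intervals \cite[Section 3]{Gre13}. The span of a set of intervals is cut out by the equations $\sum_{j\in S}\delta_j=0$, where $S$ runs over the components of the resulting graph. In particular, this span is primitive.

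The \emph{core classes} are $\pm c_1,\pm c_r\in\Lambda^*/\Lambda$. They are the homology classes of the cores of the Heegaard solid tori. They do not depend on the chain basis. Indeed, the intervals form a root system of type $A_r$, which determines the functionals $\pm\delta_j$. The numbers $|v_{ij}|^2-2$ are the distances between points on a line, and $\delta_i\equiv\delta_j$ modulo $\Lambda$ when this distance is zero.

\subsection{Changemakers}
Let $z_1,\dots,z_t$ be an orthonormal basis of $\Z^t$, and let $\tau=\sum\tau_lz_l$ with $0<\tau_1\le\dots\le\tau_t$. Write $z_A=\sum_{l\in A}z_l$, $\tau(A)=\tau\cdot z_A$ and $T=\sum\tau_l$. The vector $\tau$ is a \emph{changemaker} if the numbers $\tau(A)$ fill $[0,T]$. Equivalently, $\tau_l\le1+\tau_1+\dots+\tau_{l-1}$ for all $l$. We allow $t=0$.

For a changemaker, $\tau^\perp$ has a \emph{standard basis} of irreducible vectors whose entries are $0,\pm1$, apart from at most one entry $\pm2$ \cite[Section 3.4]{Gre13}. Such a vector $d$ satisfies
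\begin{equation}\label{std}
y\cdot(d-y)\le1-|y_0|^2\qquad\text{for }y=(y_0,y_1)\in\Gamma_0\oplus\Z^t,
\end{equation}
for any positive definite lattice $\Gamma_0$. Suppose that $\Gamma_0$ has no unit vectors, and that $\Lambda\subset\Gamma_0\oplus\Z^t$ is linear with $\Lambda\cap\Z^t=\tau^\perp$. By \eqref{std}, the standard basis stays irreducible in $\Lambda$, so \emph{$\tau^\perp$ is spanned by intervals}.

If all entries of a vector $d$ are $0,\pm1$, then $y\cdot(d-y)\le0$, with equality only when $y$ is the restriction of $d$ to a set of coordinates. Such a $d$ is therefore irreducible if no proper nonzero restriction of it lies in the lattice.

\subsection{Tight cells}
Let $Y=[a_1,\dots,a_r]$ have linear lattice $\Lambda$. Identify $\Spc(Y)$ with the characteristic covectors modulo $2\Lambda$. By \cite{OSp},
\begin{equation}\label{sharp}
4d(Y,\ft)=\min_{\chi\in\ft}|\chi|^2-r .
\end{equation}
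For $\ft$ tight and $\chi\in\ft$, consider the set of $v\in\Lambda$ that minimize $|\chi+2v|^2$. A \emph{tight cell} is a translate of this set or of its negative. Two vectors of $\Lambda$ are \emph{separated} if no vertex occurring in one is equal or adjacent to a vertex occurring in the other.

\begin{lemma}\label{cell}
A tight cell $\C$ has the following properties.
\begin{enumerate}
\item $\C-\C$ contains $v_1,\dots,v_r$ and $v_1+\dots+v_r$.
\item Each facet of the convex hull of $\C$ is parallel to the kernel of some $\delta_j$ or $c_i$.
\item If $m\in\C$ and $v,v'$ are separated, then $m+v+v'\in\C$ if and only if $m+v,m+v'\in\C$.
\end{enumerate}
The only tight $\Spc$ structure on $L(n,1)$ is given by $\chi(v_1)\equiv n\pmod{2n}$.
\end{lemma}

\begin{proof}
Let $G$ be the plane graph formed by a cycle $o,1,\dots,r$ and $a_i-2$ further edges from $i$ to $o$, drawn inside the cycle. Formula \eqref{norm} embeds $\Lambda$ in $\Z^{E(G)}$ as the cut lattice. The bounded faces $F_j$ give a chain basis of the orthogonal complement, which is the linear lattice of $-Y$. This is the usual embedding obtained by gluing the two plumbings.

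By Honda \cite{Hon}, every tight structure on $Y$ comes from a Stein structure on the negative definite plumbing with $|\langle c_1,F_j\rangle|\le|F_j|^2-2$. Regard orientations of $G$ as vectors in $\{\pm1\}^{E(G)}$. Direct all edges at $o$ towards $o$. These edges then contribute $0$ to each $F_j$. Each $F_j$ has $|F_j|^2-2$ other edges, which lie on no other bounded face, so we can direct them to obtain the values $\langle c_1,F_j\rangle$. Hence $\ft$ is represented by an acyclic orientation $\chi$ in which $o$ is a sink. For $r=1$ this is the last assertion.

Orientations are the shortest characteristic vectors of $\Z^{E(G)}$. So, up to sign and translation, $\C=\{v\in\Lambda: v_e\in\{0,\chi_e\}\text{ for all edges }e\}$. Order the vertices so that all edges leaving an initial segment point outwards. The sums over the initial segments lie in $\C$, which gives (1). The functionals $v_e$ are the $\pm\delta_j$ and some of the $\pm c_i$, and they form a totally unimodular system. The convex hull of $\C$ is therefore $\{0\le\chi_ev_e\le1\}$, which gives (2). Separated vectors have disjoint supports in $E(G)$, which gives (3).
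\end{proof}

\section{Preliminaries in Heegaard Floer homology}\label{HF}

\subsection{The mapping cone}
Let $K$ be a knot in an $L$-space $Y$. Let $\gamma$ be a \emph{positive} framing, meaning that the trace $W$ of the surgery is positive definite. We index the summands $A_\s,B_\s$ of the mapping cone \cite{OSr} by $\s\in\Spc(W)$.

Write $\mu,\gamma\in H^2(W)$ for the duals of the meridian and the framing. They generate the kernels of restriction to $Y$ and to $Y_\gamma(K)$ respectively. We call their orbits \emph{columns} and \emph{rows}. Let $\phi(\s)$ be the evaluation of $c_1(\s)$ on $H_2(W)$, scaled so that $\phi(\s+\mu)=\phi(\s)+1$. Then $\phi(\bar\s)=-\phi(\s)$ and $\phi(\s+\gamma)>\phi(\s)$.

On towers, the maps $A_\s\to B_\s$ and $A_\s\to B_{\s+\gamma}$ are $U^{V_\s}$ and $U^{H_\s}$. We have $V_\s-1\le V_{\s+\mu}\le V_\s$ and $H_{\s-\gamma}=V_{\bar\s}$. Also $V_\s=0$ for $\phi(\s)\gg0$, and $V_\s>0$ for $\phi(\s)\ll0$. Put
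\[
D(\s)=d(Y,\s)+\frac{c_1(\s)^2-1}4,\qquad \nu^-(\s)=\sum_{j\ge0}V_{\s+j\gamma},\qquad \nu^+(\s)=\sum_{j\ge1}H_{\s-j\gamma}=\nu^-(\bar\s).
\]
Along a column, $\nu^-$ is non-increasing and $\nu^+$ is non-decreasing. The tower of $B_\s$ starts in grading $D(\s)-1$ \cite{OSr,HL}, so
\begin{equation}\label{diff}
D(\s+\gamma)-D(\s)=2H_\s-2V_\s .
\end{equation}

Call $K$ an \emph{$L$-space knot} if it has a positive $L$-space surgery. Then each $H_*(A_\s)$ is a single tower \cite[Lemma 6.7]{BBCW}. In each $\ft\in\Spc(Y)$ the knot Floer complex is a staircase, whose top generator generates $\widehat{HF}(Y,\ft)$ \cite[Section 3]{RR}. Along the column of $\ft$, the number $V_\s$ vanishes exactly from the top of the staircase onwards. Thus the set $\mathcal E$ of Theorem \ref{tight} corresponds to the $\s$ that maximize $\phi$ subject to $\nu^-(\s)>0$. These have $\nu^-(\s)=1$. The knot is \emph{Floer simple} if every staircase has one generator, and then $\min\{V_\s,H_\s\}=0$.

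The next statement is a reformulation of results in \cite[Sections 3.5 and 4.1]{WY}.

\begin{proposition}\label{cone}
For an $L$-space knot $K$, the manifold $Y_\gamma(K)$ is an $L$-space if and only if $\nu^-\nu^+\equiv0$. In that case
\[
d(Y_\gamma(K),\s)=D(\s)-2\nu^-(\s)-2\nu^+(\s).
\]
If $K$ is Floer simple and $D$ is first non-increasing and then non-decreasing on each row, then $Y_\gamma(K)$ is an $L$-space, and its $d$-invariants are the minima of $D$ on the rows.
\end{proposition}

\begin{proof}
The criterion in \cite[Section 3.5]{WY} says that $Y_\gamma(K)$ is an $L$-space exactly when there are no $\s$ and $j\ge1$ with $H_\s>0$ and $V_{\s+j\gamma}>0$. This is the first claim.

By \eqref{diff}, the right side of the formula is constant on each row. Evaluate it at the last $\s$ of the row with $V_\s>0$, where it equals $D(\s)-2V_\s$. This is the grading of the bottom element of $A_\s$. That element extends to a cycle killed by $U$, because all later vertical maps are isomorphisms. The formula follows. The last claim follows from the first two and \eqref{diff}.
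\end{proof}

\subsection{Contact classes}

\begin{lemma}\label{two}
Let $(N,\sigma)$ be a taut balanced sutured manifold with $H_2(N)=0$. Then $SFH(-N,-\sigma)$ contains a nonzero contact class. If its rank is at least two, it contains two linearly independent contact classes.
\end{lemma}

\begin{proof}
We use three facts.
\begin{itemize}
\item A taut decomposition along a nice surface $S$ identifies the $SFH$ of the result with the summand on which $\langle c_1,[S]\rangle$ is minimal. Every nonzero class in $H_2(N,\partial N)$ is represented by such an $S$ \cite[Section 4, in particular Corollary 4.15]{J10}.
\item Gluing along a convex surface with boundary-parallel dividing set takes contact classes to contact classes under the inclusion of this summand \cite[Theorem 6.2]{HKM}.
\item Some sequence of such decompositions ends at a product \cite[Theorem 8.2]{J08}.
\end{itemize}
The surfaces have no closed components, so the condition $H_2=0$ persists. A product has a nonzero contact class, which proves the first claim. If the rank is at least two, it drops at some step, say along $S$. At that step the summands for $[S]$ and $-[S]$ are disjoint, and each contains a nonzero contact class by the first claim. Their images in $SFH(-N,-\sigma)$ are independent.
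\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $J$ be the connected sum of $K$ with the right-handed trefoil, and let $M$ be its exterior with two meridional sutures. The filtration that $J$ induces on each $\widehat{CF}(-Y,\ft)$ is a tensor product of two dual staircases. This has two consequences.
\begin{itemize}
\item[(a)] The lowest filtration level has one generator in each structure of $\mathcal E$, or of $\overline{\mathcal E}$ if $J$ has the other orientation. These generators are nonzero in $\widehat{HF}(-Y)$.
\item[(b)] No cycle has a nonzero component in the highest level, because the top generator of the trefoil factor is not a cycle.
\end{itemize}

Decompose $M$ along a minimal genus rational Seifert surface $F$. The result is taut, has $H_2=0$, and computes an extreme Alexander grading of $SFH(-M)\cong\widehat{HFK}(-Y,J)$. Apply Lemma \ref{two} and glue along $F$. We obtain $\min\{2,|\mathcal E|\}$ contact structures on $M$ whose classes are homogeneous, independent, and lie in this grading.

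Consider one of them. It is tight, and $F$ is not a disk, so a boundary-parallel dividing arc on $F$ gives a bypass for $\partial M$. Hence a collar of $\partial M$ is a basic slice between the meridian and a longitude \cite{Hon}. Replace this collar by a standard Legendrian neighborhood. This gives a contact structure $\xi$ on $Y$ in which $J$ is Legendrian.

By Stipsicz and V\'ertesi \cite{SV}, for one orientation of $J$ our contact class is the Legendrian invariant $\widehat{\mathcal L}(J)$ of \cite{LOSS}. (Those papers take the knot to be null-homologous. The definition and this identification are carried out in an open book with the knot on a page, and do not use that assumption; see also \cite{LWZ}.) By its definition, $\widehat{\mathcal L}(J)$ is the leading term of a cycle representing $c(\xi)\in\widehat{HF}(-Y)$. It lies in the lowest level by (b), so $c(\xi)\ne0$ by (a). Thus $\xi$ is tight and induces the $\Spc$ structure of that generator. Tightness is preserved by conjugation, and the theorem follows.
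\end{proof}

\section{The lattice obstruction}\label{obs}

Suppose that a distance one surgery on $K\subset L(n,1)$ gives a lens space $Y'$ of order $p$, where $n,p\ge2$. If the exterior of $K$ is reducible, then $K$ lies in a ball and $Y'\cong L(n,1)$, which is given by the triple $(1,1,0)$. From now on the exterior is irreducible. Put
\[
(Y_1,Y_2)=\begin{cases}(L(n,1),-Y')&\text{if the framing is positive,}\\(-L(n,1),Y')&\text{if it is negative.}\end{cases}
\]
The trace, suitably oriented, is a positive definite manifold $W$ with boundary $-Y_1\sqcup-Y_2$. For each $i$, it is the trace of a positive $L$-space surgery on a knot $K_i\subset Y_i$.

Cap off $W$ with the positive definite linear plumbings bounded by $Y_1$ and $Y_2$, and call their lattices $\Lambda_1$ and $\Lambda$. By Donaldson's theorem \cite{Don}, we get an embedding $\Lambda_1\oplus\Lambda\subset\Z^N$ of corank one. Each summand is primitive, because the complement of each plumbing is simply connected.

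Writing characteristic vectors as $\chi=2y-(1,\dots,1)$ identifies $\Spc(W)$ with $\Z^N/(\Lambda_1\oplus\Lambda)$. Put $\Gamma=\Lambda_1^\perp$. Then $\Lambda$ is the kernel of a surjection $\psi\colon\Gamma\to\Z$, and $[y+v]=[y]+\psi(v)\mu$ for $v\in\Gamma$.

The \emph{cost} of $y$ is $\sum y_i(y_i-1)/2=(|\chi|^2-N)/8$. Let $\nu(\s)$ be the least cost in the class $\s$. By \eqref{sharp}, we have $8\nu(\s)=c_1(\s)^2-1+4d(Y_1,\s)+4d(Y_2,\s)$. Proposition \ref{cone}, applied to either $K_1$ or $K_2$, now gives
\begin{equation}\label{split}
\nu=\nu^-+\nu^+,\qquad\nu^-\nu^+=0 .
\end{equation}
For either knot, $\nu^\pm$ are monotone along both rows and columns. In particular, \emph{the zeros of $\nu$ in any column are consecutive}. Unless we say otherwise, $\nu^\pm$ refer to $K_1$.

\begin{proposition}\label{shape}
Suppose that $Y_1=L(n,1)$, and let $w$ generate $\Lambda_1$. There is a class $\fk\in\Spc(W)$ with $\nu(\fk)=1$ that is tight on both $Y_1$ and $Y_2$, and is the last point of its column with $\nu^->0$. In suitable orthonormal coordinates, one of the following holds:
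\begin{itemize}
\item[(B)] $w=x_1+\dots+x_n$;
\item[(C)] $w=2e+x_1+\dots+x_{n-4}$, $n\ge5$, and $\bar\fk=\fk+\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{tight} and the last part of Lemma \ref{cell}, a unique $\fk$ maximizes $\phi$ subject to $\nu^->0$. Its column is $\chi\cdot w\equiv n\pmod{2n}$, which is invariant under conjugation. A vector of cost zero has $|\chi\cdot w|\le\sum|w_i|\le n$. So this column contains a zero of $\nu$ if and only if $w$ is as in (B), and then every column contains a zero.

Suppose that the column of $\fk$ has no zero. By \eqref{split}, it consists of an initial segment where $\nu^->0$ and a final segment where $\nu^+>0$. Conjugation exchanges the two, so $\bar\fk=\fk+\mu$ and $\phi(\fk)=-\frac12$.

Let $\s$ be the last point with $\nu^->0$ in any column without zeros. Then $\nu^-(\overline{\s+\mu})>0$ as well. Thus both $\phi(\s)$ and $-\phi(\s)-1$ are at most $-\frac12$, and uniqueness gives $\s=\fk$. All other columns therefore contain zeros. Hence $\sum|w_i|=n-2$, which is (C). We have $n\ge5$ because $w$ is primitive.

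Finally, $K_1$ and $K_2$ give the same splitting \eqref{split}. It is determined by monotonicity in a column with a zero, and by conjugation in the one possible column without a zero. So Theorem \ref{tight} for $K_2$ shows that $\fk$ is tight on $Y_2$.
\end{proof}

\section{Construction of surgeries}\label{con}

\subsection{From lattices to knots}
Let $\Gamma=\Gamma_0\oplus\Z^t$ with $t\ge1$, where $\Gamma_0$ has a chain basis $u_1,\dots,u_\ell$. Let $\psi\colon\Gamma\to\Z$ be given on $\Z^t$ by a changemaker $\tau$, and suppose that $0\le\psi(u_j)\le T+1$ for all $j$. Suppose that $\ker\psi$ has a chain basis $v_1,\dots,v_r$ in which $u_\ell$ occurs in only one vertex $v_i$. We require all weights other than those of $u_\ell$ and $v_i$ to be at least $2$.

For $s\in\Z$, let $\Gamma(s)$ be obtained by adding $s$ to the weight of $u_\ell$. This adds $s$ to the weight of $v_i$. Let $C_0(s)$ and $C(s)$ be the manifolds given by the chains $(u_j)$ and $(v_j)$. The $C(s)$ are the integral fillings of a manifold $E$, obtained from the chain link by drilling out the $i$th component and surgering the others.

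\begin{proposition}\label{realize}
There is a knot $J\subset E$ with a distance one surgery to a solid torus $V$, whose corresponding fillings are $V(s)\cong C_0(s)$. For every $s$, the knot $J$ is a $(1,1)$-knot in $C(s)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the knot.} The meridian of the $i$th component is a curve $\eta$ on a Heegaard torus $\Sigma$. Changing $s$ changes the Heegaard diagram $(\Sigma,\alpha,\beta_s)$ by Dehn twists along $\eta$. The manifold $E$ is the union of the two Heegaard solid tori along $\Sigma-\eta$. The numbers $a=|\alpha\cdot\eta|$ and $b=|\beta_s\cdot\eta|$ are the determinants of the chains on the two sides of $v_i$. For large $s$, increasing $s$ by one increases $|H_1(C(s))|$ by $ab$.

Let $\kappa=\sum_j(z_1\cdot v_j)\mu_j\in H_1(E)$, where the $\mu_j$ are the meridians of the chain link. Write $\kappa$ as $j_0$ times the core of the first solid torus plus $j_1$ times the core of the second. Fix $s_1\gg0$, and make $\alpha$, $\beta_{s_1}$ and $\eta$ linear on a flat torus. Choose a straight segment with distinct endpoints that crosses $\alpha$ and $\beta_{s_1}$ algebraically $\pm j_0$ and $\pm j_1$ times. Its extent transverse to $\eta$ is $O(1/s_1)$, so we may place $\eta$ away from it. For the right signs, its endpoints define a $(1,1)$-knot $J\subset E$ in the class $\kappa$.

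Twisting along $\eta$ gives a $(1,1)$-diagram of $J$ in every $C(s)$. For $s\ge s_1$ this diagram has at most $|H_1(C(s_1))|+(s-s_1)ab=|H_1(C(s))|$ generators. Hence $J$ is Floer simple in these $C(s)$.

After an isotopy in $E$, the knot $J$ has linking numbers $z_1\cdot v_j$ with the chain link. Give it framing $1$, and let $V$ be the result of surgery. Since $v_1,\dots,v_r,z_1$ is a basis of $\Gamma$, the resulting diagram of $V(s)$ has intersection form $\Gamma(s)$.

\emph{Step 2: $V(s)$ is an $L$-space for large $s$.} The form $\Gamma(s)$ is positive definite, so the framing is positive. A row is a class of characteristic covectors modulo $2\Gamma(s)$, and adding $2v$ moves the position in the row by $\psi(v)$. By \eqref{sharp}, the number $4D+\operatorname{rank}\Gamma$ is the least norm at a given position.

Let $\chi_0$ have least norm in its row, and let $\chi$ have least norm at some higher position. Among such $\chi$, choose one whose coefficients on the $u_j$ have least sum. We show that the position of $\chi$ can be lowered by one without increasing the norm.
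\begin{itemize}
\item Suppose that some $\chi(z_l)>0$, and take the least such $l$. Subtract $2(z_l-z_A)$, where $A\subset\{1,\dots,l-1\}$ and $\tau(A)=\tau_l-1$.
\item Suppose that all $\chi(z_l)<0$ and some $\chi(u_j)\ge|u_j|^2$. Then $\psi(u_j)>0$, by the choice of $\chi$. Subtract $2(u_j-z_A)$, where $\tau(A)=\psi(u_j)-1$.
\end{itemize}
In the remaining case, $\chi(u)\le|u|^2-2$ for every $u$ in the basis $\{u_j,z_l\}$. Write $\chi_0=\chi+2v_+-2v_-$, where $v_\pm$ have non-negative coefficients and disjoint supports in this basis. Then $v_-\ne0$ and $v_+\cdot v_-\le0$, and $\chi(v_-)<|v_-|^2$ by \eqref{norm}. So $\chi+2v_+$ is shorter than $\chi_0$, and this case cannot occur.

Thus $D$ is non-decreasing above $\chi_0$. Negating covectors shows that it is non-increasing below $\chi_0$. By Proposition \ref{cone}, $V(s)$ is an $L$-space. Its $d$-invariants are those of $C_0(s)$, under the identification given by $\Gamma(s)$.

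\emph{Step 3: $V$ is a solid torus.} Let $c\subset V(s)$ be the core of the filling, with $s$ large. Its class is the functional dual to $u_\ell$, which is the class of a core of $C_0(s)$. The $L$-spaces $V(s\pm1)$ are surgeries of opposite signs on $c$, so $c$ is Floer simple. Its Alexander gradings are then the numbers $\frac12(d(\ft)-d(\ft+[c]))$ \cite{NW}. They agree with those of a core of $C_0(s)$, so they span an interval of length less than $1$.

Knot Floer homology detects the Thurston norm \cite{Ni}, so $\partial V$ is compressible. Thus $V=(S^1\times D^2)\#Z$, and $Z$ is a homology sphere because $c$ generates $H_1(V(s))$. As a surgery on a $(1,1)$-knot, $V(s)$ has Heegaard genus at most two. By additivity of the genus, $Z$ has genus at most one, so $Z=S^3$. The meridian of $V$ is the rational slope at which $\Gamma(s)$ degenerates. This is also the meridian of the solid torus whose fillings are the $C_0(s)$. Hence $V(s)\cong C_0(s)$ for all $s$.
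\end{proof}

\subsection{Admissible triples}
A \emph{model} is a changemaker $\tau\in\Z^t$, $t\ge1$, together with a vector $x\in\Z^t$ such that
\begin{itemize}
\item $k=x\cdot\tau$ lies in $[0,T+1]$;
\item $x$ and some basis of $\tau^\perp$ form a chain, in which the vertices other than $x$ have weight at least $2$.
\end{itemize}
Let $a\ge b$ be the determinants of the chains on the two sides of $x$, with value $1$ for an empty chain. The discriminant group of $\tau^\perp$ is cyclic of order $|\tau|^2$, so $a,b$ are coprime and $ab=|\tau|^2$. We call $(a,b,k)$ the triple of the model.

Let $C(s)$ be given by this chain with $s$ added to the weight of $x$. The determinant is $k^2$ for $s=0$, and hence $P=abs+k^2$ in general. Let $Q$ be the determinant after deleting the end vertex on the side of $a$. The standard continuant identity gives $aQ\equiv b\pmod P$. Thus
\begin{equation}\label{Cs}
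C(n)=L(nab+k^2,q),\qquad -C(-n)=L(nab-k^2,q),
\end{equation}
where in each case $aq\equiv b$ modulo the order. Proposition \ref{realize} applies with $\ell=1$, $|u_1|^2=0$, $\psi(u_1)=k$ and $v_i=x-u_1$. Here $C_0(s)=L(s,1)$.

\begin{proposition}\label{triples}
The triple of a model is admissible. Conversely, for every $n$, each space in Theorem \ref{main}(1) is related to $L(n,1)$ by a distance one surgery on a $(1,1)$-knot.
\end{proposition}

\begin{proof}
Given a model, let $J^*\subset V\subset V(\infty)=S^3$ be the dual of $J$. Its $(-ab)$-surgery is $E(\infty)$, the connected sum of the lens spaces given by the two sides of $x$. Its winding number in $V$ is $k$, because $|H_1(C(s))|=|abs+k^2|$.

If $b=1$, then $E$ is a solid torus, and the mirror of $J^*$ shows that $(a,k)$ is a Berge--Gabai pair. Conversely, take a knot realizing such a pair, or its mirror, in the exterior of an $n$-framed unknot. It is a $(1,1)$-knot in $L(n,1)$ \cite{Gab}. Surgery on it gives $(n\pm k^2/a)$-surgery on the unknot \cite[Lemma 3.3]{Gor}, which is $L(na\pm k^2,a)$.

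Now let $b\ge2$. Greene \cite{Gre15} proved that a knot in $S^3$ with a surgery to a connected sum of lens spaces is a torus knot or a cable of one, with the cabling slope. So, up to mirror image, $J^*$ is either $T(a,b)$, or the cable of winding number $b$ and slope $ab$ of some $T(r,r')$, where $r>r'\ge2$ and $a=brr'+\eps$. Moreover $2g(J^*)=ab-T$ \cite[Section 3]{Gre15}. The map $y\mapsto y\cdot\tau$ identifies the discriminant group of $\tau^\perp$ with $H_1(E(\infty))=\Z/ab$, the meridian being $\pm1$. Therefore
\begin{equation}\label{cong}
1\le k\le ab-2g(J^*)+1,\qquad k\text{ is a core class modulo $a$ and modulo $b$.}
\end{equation}

Conversely, each of these knots gives a changemaker $\tau$ for which $\tau^\perp$ is the sum of the two linear lattices \cite[Theorem 3.3]{Gre15}. If $k$ satisfies \eqref{cong}, then any $x$ with $x\cdot\tau=k$ can be corrected by an element of $\tau^\perp$ to give a model. Proposition \ref{realize} and \eqref{Cs} then provide the surgeries. It remains to solve \eqref{cong}.

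For $T(a,b)$ the conditions are $k\le a+b$, $k\equiv\pm1,\pm b\pmod a$ and $k\equiv\pm1,\pm a\pmod b$. The first two leave $k\in\{1,b,a\pm b,a\pm1,2a-b\}$, with $a\le2b$ in the last case. The third always holds for $1$ and $a\pm b$, and never for $b$. For $a+\eps$ it is (ii), and for $2a-b$ it is (iii).

For the cable the conditions are $k\le b(r+r')+\eps$, $k\equiv\pm br,\pm br'\pmod a$ and $k\equiv\pm1\pmod b$. The bound is less than $a$, so $k=a-br$ or $k=a-br'$. The first value meets the bound exactly when $r'=2$, which is (iv). The second does so exactly when $(r,r')=(3,2)$, which is (v).
\end{proof}

\section{Organization of the proof of Theorem \ref{main}}\label{org}

Since $L(2,1)\cong-L(2,1)$, the set of spaces obtained for $n=2$ is closed under mirror image, and it suffices there to treat positive framings. By Proposition \ref{shape}, the cases below then cover every surgery in Theorem \ref{main}.

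\begin{center}
\begin{tabular}{l|l|l}
Case&Main tool&Proved in\\\hline
(A) negative framing, $n\ge3$&standard basis&Proposition \ref{A}\\
(B) with $n\ge8$&irreducible vectors&Proposition \ref{B}\\
(C) with $n\ge8$&primitivity of spans of intervals&Proposition \ref{Cc}\\
(B) with $n\le4$&facets of the tight cell&Proposition \ref{small}
\end{tabular}
\end{center}

These propositions prove that the list is complete. Propositions \ref{triples} and \ref{small} realize every entry by a $(1,1)$-knot, which finishes the proof of Theorem \ref{main}.

A $(1,1)$-knot is strongly inverted by the standard involution of the lens space, so each of these surgeries descends to a band surgery. A lens space is the double branched cover of only one link in $S^3$ \cite{HR}. This proves Corollary \ref{band}.

For the rest of the paper we use the notation of Section \ref{obs}, and $v_1,\dots,v_r$ is the chain basis of $\Lambda$.

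\section{Surgeries with negative framing}\label{neg}

\begin{proposition}\label{A}
If $n\ge3$ and the framing is negative, then $Y'$ is as in Theorem \ref{main}(1).
\end{proposition}

\begin{proof}
Here $\Lambda_1$ is the root lattice $A_{n-1}$. Being primitive, it is spanned by the differences of $n$ orthonormal vectors $x_1,\dots,x_n$. So $\Gamma=\Z u\oplus\Z^t$ with $u=\sum x_i$. Choose signs so that $k=\psi(u)\ge0$ and $\tau_l=\psi(z_l)\ge0$. We have $\tau_l>0$, because $\Lambda$ has no unit vectors.

The vectors of cost zero in the column of $x_1$ are the $x_i+z_A$. Since zeros are consecutive, $\tau$ is a changemaker. Those in the column of $0$ are the $z_A$ and the $u+z_A$, so $k\le T+1$.

The standard basis of $\tau^\perp$ consists of $r-1$ intervals, which form a forest with two components on $\{0,\dots,r\}$. Suppose that one of them is $\pm v_{il}$, and that some $j$ with $i<j<l$ lies in the other component. Then $v_{ij}$ involves $u$, so \eqref{std} gives $-1=v_{ij}\cdot v_{jl}\le1-n$. This is false.

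Each component therefore consists of consecutive points, and $\tau^\perp$ is spanned by all vertices but one. The remaining vertex is $\pm(x-u)$ with $x\cdot\tau=k$. Hence $(\tau,x)$ is a model and $Y'=Y_2=C(n)$. Now apply \eqref{Cs} and Proposition \ref{triples}.
\end{proof}

\section{Surgeries with positive framing}\label{pos}

Let $w$ be as in Proposition \ref{shape}, and let $z_1,\dots,z_t$ be the coordinates that do not occur in $w$. Then $\Gamma=\Gamma_0\oplus\Z^t$, where $\Gamma_0$ has no unit vectors. Arrange that $\tau_l=\psi(z_l)>0$. The zeros of $\nu$ in the column of $0$ are the classes $[z_A]$, so $\tau$ is a changemaker.

Extend $\psi$ to $\Z^N$. The extension is unique up to multiples of $w$. Put $g_i=\psi(x_i)$, with $g_1\le g_2\le\cdots$. A \emph{block} is a maximal set of coordinates $x_i$ with equal $g_i$. We write $x_i^*$ for the coordinate functional.

\subsection{The tight cell}
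By Proposition \ref{shape}, the vectors $y\in\fk$ of cost one with $\chi\cdot w=-n$ form a tight cell for $\Lambda$. We now describe it.

\emph{In Case (B)}, the column of $x_1$ shows that
\begin{equation}\label{gaps}
g_{i+1}-g_i\le T+1 .
\end{equation}
The class $\fk$ is $[0]-\mu$, and $\chi\cdot w=-n$ means $w\cdot y=0$. After negation, the cell is
\[
\C=\{m:\ \psi(m)=1,\ \ m=z_l-z_A\ (l\notin A)\ \text{ or }\ m=x_j-x_i-z_A\}.
\]
We call the lowest and highest blocks \emph{extreme}.

\emph{In Case (C)}, $\chi\cdot w=-n$ means $w\cdot y=-1$. So $y=-x_i+z_A$ or $y=x_i-e+z_A$. The conjugate class is represented by $(1,\dots,1)-w-y$. Thus $\bar\fk=\fk+\mu$ gives $2\psi(y)=T-1-\psi(e)$. Put $\theta=(T+1)/2$ and $h_i=g_i-\psi(e)/2$. Then $h_i\equiv\theta\pmod1$, and
\[
\C=\{-x_i+z_A:\tau(A)=\theta-1+h_i\}\cup\{x_i-e+z_A:\tau(A)=\theta-1-h_i\}.
\]
Assume that $n\ge8$. No $x_i^*$ vanishes on $\Lambda$. Otherwise $\Lambda=\Gamma\cap x_i^\perp$ would force $T=0$ and $h_j=0$ for $j\ne i$, contrary to $h_j\equiv\theta$. By Lemma \ref{cell}(1), every $x_i$ therefore occurs in $\C$, and so
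\begin{equation}\label{hbound}
|h_i|\le\theta .
\end{equation}
We call a block \emph{extreme} if $|h_i|=\theta$ on it.

In both cases, an element of $\C$ restricts to $0$ or to some $\pm x_i$ on each block. On an extreme block only one sign occurs.

\subsection{Good blocks}
A block $Q=\{x_{(1)},\dots,x_{(\ell)}\}$ is \emph{good} if, after reordering $Q$ and possibly negating the chain basis, there is a $j$ such that
\begin{itemize}
\item $v_{j+l}=x_{(l+1)}-x_{(l)}$ for $1\le l<\ell$;
\item $v_j$ and $v_{j+\ell}$, where they exist, restrict on $Q$ to $x_{(1)}$ and $-x_{(\ell)}$;
\item all other vertices vanish on $Q$.
\end{itemize}
For $\ell=1$ this says that $x_{(1)}^*=\pm\delta_j$ on $\Lambda$. Note that a vector of norm $2$ in $\Lambda$ which involves a block is a difference of two coordinates of that block.

\begin{lemma}\label{good}
If there is a good block, then $Y'$ is as in Theorem \ref{main}(1).
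\end{lemma}

\begin{proof}
Normalize $\psi$ to vanish on $Q$. Let $\tau'$ and $x$ be the restrictions of $\psi$ and $w$ to the other coordinates. Forgetting $Q$ maps $\Lambda$ onto $(\tau')^\perp$, with kernel spanned by $v_{j+1},\dots,v_{j+\ell-1}$.

The other vertices map to two orthogonal chains. The weights of $v_j$ and $v_{j+\ell}$ drop by one, and they were at least $3$. So $(\tau')^\perp$ has no unit vectors, and $\tau'$ has no zero entries. The vector $x$ has norm $n-\ell$. It pairs to $\pm1$ with the images of $v_j$ and $v_{j+\ell}$, and to $0$ with the rest.

Let $T'$ be the sum of the absolute values of the entries of $\tau'$. Up to signs and order, $\tau'$ is a changemaker with $|x\cdot\tau'|\le T'+1$. In Case (B) this follows from \eqref{gaps}. In Case (C), \eqref{hbound} gives $|\psi(e)|,|g_i|\le T+1$, and then
\[
|x\cdot\tau'|\le2|\psi(e)|+\sum|g_i|\le T'+1 .
\]
After changes of sign, $(\tau',x)$ is therefore a model. By \eqref{blow}, $Y_2=C(-n)$, so $Y'=-C(-n)$. Finally $k^2\le|x|^2|\tau'|^2=(n-\ell)ab$, which gives $nab-k^2\ge ab$. Now apply \eqref{Cs} and Proposition \ref{triples}.
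\end{proof}

\begin{lemma}\label{big}
A block $Q$ of size $\ell$ is good if $\ell\ge4$, or if $Q$ is extreme and $\ell\ge2$.
\end{lemma}

\begin{proof}
The differences of elements of $Q$ form a component of the root system of $\Lambda$. It is spanned by a maximal run of vertices of weight $2$, and we may assume that these are $v_{j+l}=x_{(l+1)}-x_{(l)}$. The restriction of any other vertex to $Q$ then differs from the required one by $\lambda\sum_lx_{(l)}$, for some integer $\lambda$ depending on the vertex.

By Lemma \ref{cell}(1), the restriction of a vertex has $\ell^1$-norm at most $2$. This forces $\lambda=0$ when $\ell\ge4$. If $Q$ is extreme, the restriction has coordinate sum $0$ or $\pm1$. This forces $\lambda=0$ when $\ell=3$.

Let $Q$ be extreme with $\ell=2$. The same condition gives $\lambda=0$ away from $v_j$ and $v_{j+2}$, and each of these restricts to $x_{(1)}$ or $-x_{(2)}$. Negating the basis and exchanging $x_{(1)},x_{(2)}$ if necessary, we make one of them as required. The other is then also as required, because $\sum v_i$ lies in $\C-\C$ and so cannot have coordinate sum $\pm2$ on $Q$.
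\end{proof}

\subsection{Cases (B) and (C) with $n\ge8$}

\begin{proposition}\label{B}
In Case (B) with $n\ge8$ there is a good block. Hence $Y'$ is as in Theorem \ref{main}(1).
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{big}, the extreme blocks have size $1$ and the others have size at most $3$. So there are at least four blocks. If there are four, both inner blocks have size $3$. If there are five, the second or the fourth has size at least $2$.

In every case we can choose six distinct coordinates $x_{i_l},x_{j_l}$, for $l=1,2,3$, such that $x_{j_l}$ lies in the block just above that of $x_{i_l}$, and $g_{j_l}\le g_{i_{l+1}}$ for $l=1,2$. Put $s_l=g_{j_l}-g_{i_l}\in[1,T+1]$ and $s=\min s_l$. Define
\[
m_l=x_{j_l}-x_{i_l}-z_{B_l},\qquad\tau(B_l)=s_l-s .
\]
One of the $B_l$ is empty. Choose the other two with the smallest possible symmetric difference.

For $l>l'$, we claim that $m_l-m_{l'}\in\Lambda$ is irreducible. Its entries are $0,\pm1$. Suppose that it is a sum of two nonzero restrictions in $\Lambda$. By the choice of the $B_l$, neither lies in $\Z^t$. So one of them has $x$-part $x_{j_l}-x_{i_l}$ or $x_{j_l}-x_{j_{l'}}$. On that one, $\psi\ge s_l-\tau(B_l)>0$, which is a contradiction.

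The three differences are thus intervals that form a triangle, so two of them have inner product $\pm1$. But for distinct $l,l',l''$ we have
\[
(m_{l'}-m_l)\cdot(m_{l''}-m_l)=2+(z_{B_{l'}}-z_{B_l})\cdot(z_{B_{l''}}-z_{B_l})\ge2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{Cc}
In Case (C) with $n\ge8$ there is a good block. Hence $Y'$ is as in Theorem \ref{main}(1).
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{big}, at most two of the $n-4\ge4$ indices have $|h_i|=\theta$. Choose distinct $i,j,i',j'$ with $|h_i|,|h_{i'}|\le\theta-1$. Then $T\ge1$, so projection identifies $\Lambda/\tau^\perp$ with $\Gamma_0$. By \eqref{hbound}, we have $|\psi|\le T$ on each of
\[
x_i-x_j,\qquad e-x_i-x_j,\qquad x_{i'}-x_{j'},\qquad e-x_{i'}-x_{j'}.
\]
So each of them lifts to $\Lambda$ by adding some $\pm z_A$. No proper nonzero restriction of such a lift lies in $\Lambda$, so the lifts are intervals. Since $\tau^\perp$ is also spanned by intervals, the four vectors span a primitive sublattice of $\Gamma_0$. This is impossible, because they are independent and their sum is $2(e-x_j-x_{j'})$.
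\end{proof}

\subsection{Case (B) with $n\le4$}

\begin{proposition}\label{small}
In Case (B) with $2\le n\le4$, the space $Y'$ is listed in Theorem \ref{main}. The spaces in {\rm(3)--(5)} are related to $L(n,1)$ by distance one surgeries on $(1,1)$-knots.
\end{proposition}

\begin{proof}
By Lemma \ref{good} we may assume that no block is good. Then the extreme blocks are $\{x_1\}$ and $\{x_n\}$. The functional $x_n^*$ takes the values $0$ and $1$ on $\C$. By \eqref{gaps} and the changemaker condition, the elements where it vanishes span $\Gamma\cap x_n^\perp$, so they determine a facet. By Lemma \ref{cell}(2), $x_n^*$ is some $\pm\delta_j$ or $\pm c_i$. Since $\{x_n\}$ is not good, $x_n^*=\pm c_i$ with $1<i<r$. In particular $r\ge3$, so $t\ge1$.

If $n=2$, then $v_i=\pm(x-x_2+x_1)$ with $x\in\Z^t$, and $(\tau,x)$ is a model with $Y_2=C(2)$. This gives (2).

Let $n=3$ or $4$. In the same way $x_1^*=\pm c_{i'}$, and we may assume that $1<i<i'<r$. We are free to apply the symmetry that sends $x_l$ to $-x_{n+1-l}$ and reverses the chain. Let $\Lambda_-$ be the span of the vertices before $v_i$, and $\Lambda_+$ the span of those after $v_{i'}$.

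\medskip\noindent\emph{Step 1: the changemaker.} The only element of $\C$ with positive $z_1$-entry is $z_1$. Suppose that $m,m'\in\C-\{z_1\}$, and that $m-z_1$ and $m'-z_1$ are separated, hence orthogonal. By Lemma \ref{cell}(3), $m+m'-z_1\in\C$. It follows that
\begin{equation}\label{P}
\begin{gathered}
\text{$m$ and $m'$ do not involve $z_1$, and they share exactly one coordinate,}\\
\text{in which they have opposite signs.}
\end{gathered}
\end{equation}
There cannot be three such elements that are pairwise separated, since they would give an element of $\C$ with $z_1$-entry $-2$.

Let $\Lambda''$ be the common kernel of $x_1^*$ and $x_n^*$ in $\Lambda$. It is spanned by the vertices other than $v_i,v_{i'}$. If the $g_l$ are distinct, it is also spanned by elements of $\C-z_1$. It then has only two summands, so $i'=i+1$. If $n=4$ and $g_2=g_3$, then $\Lambda''=\Z(x_3-x_2)\oplus\tau^\perp$, and $x_3-x_2$ pairs oddly with $v_i$ and $v_{i'}$. In that case $i'=i+2$ and $\tau^\perp=\Lambda_-\oplus\Lambda_+$.

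Call $m\in\C-\{z_1\}$ \emph{left} if $m-z_1\in\Lambda_-$, and \emph{right} if $m-z_1\in\Lambda_+$. By Lemma \ref{cell}(3), these differences span $\Lambda_-$ and $\Lambda_+$. Each $z_l$ with $l\ge2$ is the positive entry of a left element or of a right element, and not of both, by \eqref{P}. This gives a partition $\{2,\dots,t\}=L\sqcup R$.

Splitting elements of $\C$ at $v_{i'}$ or at $v_i$, we also find elements
\[
m^+=x_n-x_{n-1}-z_{B^+},\qquad m^-=x_2-x_1-z_{B^-},
\]
with $m^+-z_1$ supported before $v_{i'}$ and $m^--z_1$ supported after $v_i$. By \eqref{P}, we have $1\notin B^\pm$, $R\subset B^+$ and $L\subset B^-$. Using \eqref{P} again, a left element $z_l-z_A$ has $A\subset R$, and a right one has $A\subset L$. Comparing left with right elements, we see that $A$ consists exactly of the indices in the opposite part with smaller $\tau$-value. Call this element $m_l$.

So $\tau$ is built from $\tau=(1)$ and $(a,b)=(1,1)$ by two moves. One appends the entry $b$ with index in $L$, and replaces $a$ by $a+b$. The other appends $a$ with index in $R$, and replaces $b$ by $a+b$. At the end, $a=1+\tau(L)$ and $b=1+\tau(R)$ are coprime and determine $\tau$. Also $|\tau|^2=ab$ and $T+1=a+b$. (In this proof we do not assume $a\ge b$.)

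We have $\tau^\perp=\Lambda_L\oplus\Lambda_R$, where the consecutive differences of the sequence $z_1,(m_l)_{l\in L}$ form a chain basis of $\Lambda_L$, and similarly for $R$. Since $z_1+z_L\perp\Lambda_L$ and $z_1+z_R\perp\Lambda_R$, the map $y\mapsto y\cdot\tau$ identifies the two discriminant groups with $\Z/a$ and $\Z/b$. The core classes of $\Lambda_L$ are $\pm1$ and $\pm\tau_l$, for the last $l\in L$.

\medskip\noindent\emph{Step 2: $n=3$, or $n=4$ and $g_2=g_3$.} Up to sign, $v_i=x_n-x'-y$ and $v_{i'}=x''-x_1-y'$, where $x',x''$ lie in the middle block and $y,y'\in\Z^t$. Here $y\perp\Lambda_R$ and $y'\perp\Lambda_L$. So the positive numbers $s=y\cdot\tau$ and $s'=y'\cdot\tau$ are multiples of $b$ and $a$ respectively, and $y\cdot y'=ss'/ab$.

Let $n=3$. Then $v_i\cdot v_{i'}=-1$ gives $y\cdot y'=2$, so by symmetry $(s,s')=(2b,a)$. By \eqref{gaps}, $a>b\ge2$. Since $s$ is a core class of $\Lambda_L$, we have $2b\equiv\pm1,\pm b\pmod a$. Hence $a=2b\pm1$.

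Let $n=4$. Then $v_i\cdot v_{i'}=0$ gives $y\cdot y'=1$, so $(s,s')=(b,a)$. For any coprime $a,b\ge1$, these values give a linear lattice. Up to signs, its vertices are $x_3-x_2$ and the consecutive differences of the two sequences
\[
z_1,\ (m_l)_{l\in L},\ x_4-x_3-z_R\qquad\text{and}\qquad z_1,\ (m_l)_{l\in R},\ x_3-x_1-z_L .
\]
By \eqref{blow}, $Y_2$ is given by a vertex of weight $-2$ between two chains of determinant $h=a+b$. Deleting their inner vertices leaves determinants $a$ and $b$. Expanding at the central vertex gives $Y_2=L(-3h^2,1-3hd)$, where $ad\equiv1\pmod h$. Thus $Y'=-Y_2$ is as in (5), and every space in (5) arises from such a lattice.

\medskip\noindent\emph{Step 3: $n=4$ and $g_2<g_3$.} By symmetry, there is a left element $m^0=x_3-x_2-z_{B^0}$. By \eqref{P}, all right elements lie in $\Z^t$, $R\subset B^0$, $1\notin B^0$ and $B^0\cap B^-=\emptyset$. So $B^0=R$, $B^-=L$ and $b\ge2$. Next,
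\[
\pm1=(m^+-z_1)\cdot(m^--z_1)=1+|B^+\cap B^-|
\]
gives $B^+=R$. The consecutive differences of the $g_l$ are therefore $a,b,b$.

The lattice $\Lambda''$ has determinant $2ab+b^2$, so $\Lambda_-$ has determinant $2a+b$. A chain basis of $\Lambda_-$ comes from the sequence $z_1,(m_l)_{l\in L},m^0$. Up to sign, its core classes are $z_1^*=1$ and $x_3^*=-(z_1+z_L)^*=-a$. Modulo $\Lambda_-$ we have $\pm v_i\equiv m^+-m^0=x_4-2x_3+x_2$, which pairs with $\Lambda_-$ as $-3x_3^*$. This must be a core class, so $3a\equiv\pm1,\pm a\pmod{2a+b}$. Hence $a=b\pm1$.

\medskip\noindent\emph{Step 4: the remaining lens spaces.} The cases left by Steps 2 and 3 are listed below, with $b\ge2$. In each, $\Lambda$ has the chain basis shown, whose vertices outside $\tau^\perp$ are the $\pm(x_{l+1}-x_l-y_l)$.
\[
\begin{array}{c|c|c|l|l}
n&a&\tau&y_1,\dots,y_{n-1}&\text{chain}\\\hline
3&2b+1&(1^b,b,b)&z_1+z_{t-1}+z_t,\ \ z_{t-1}+z_t&[2,b+1,4,5,2^{b-1}]\\
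3&2b-1&(1^{b-1},b-1,b)&z_{t-1}+z_t,\ \ z_1+z_{t-1}+z_t&[3,2^{b-2},5,4,b]\\
4&b+1&(1^b,b)&z_1+z_t,\ \ z_t,\ \ z_t&[3,b+1,3,4,2^{b-1}]\\
4&b-1&(1^{b-1},b-1)&z_t,\ \ z_1+z_t,\ \ z_{t-1}+z_t&[4,2^{b-2},4,3,b]
\end{array}
\]
Put $j=b$ in the first and third rows, and $j=-b$ in the others. By \eqref{blow}, $Y_2$ is
\begin{align*}
[2,j+1,4,4,-j]&=-L(30j^2+15j+2,\,30j+7)&&\text{for }n=3,\\
[3,j+1,3,3,-j]&=-L(24j^2+16j+3,\,24j+7)&&\text{for }n=4.
\end{align*}
This gives (3) and (4).

Finally, in each lattice found for (3)--(5), condition \eqref{gaps} holds and $x_n$ occurs in exactly one vertex. Apply Proposition \ref{realize} with $u_l=x_{l+1}-x_l$ and $s=0$. It gives a $(1,1)$-knot in $Y_2$ with a distance one surgery to $[2^{n-1}]=-L(n,1)$. Reversing orientations gives the required surgery.
\end{proof}

\end{document}
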